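\documentclass[a4paper,10pt,reqno]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{teor}{Theorem}[section]
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lem}[teor]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[teor]{Definition}
\newtheorem{remark}[teor]{Remark}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\pa}{\partial}
\newcommand{\Dw}{\mathcal{D}_\omega}
\newcommand{\ob}{\overline{\omega}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
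\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ta}{\mathtt{a}}
\newcommand{\tb}{\mathtt{b}}
\newcommand{\te}{\mathtt{e}}
\newcommand{\tg}{\mathtt{g}}
\newcommand{\tl}{\mathtt{l}}
\newcommand{\tm}{\mathtt{m}}
\newcommand{\tn}{\mathtt{n}}
\newcommand{\tp}{\mathtt{p}}
\newcommand{\tw}{\mathtt{w}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\fs}{\mathsf{s}}

\begin{document}

\title{\textbf{Quasi-periodic solutions for quasi-linear generalized KdV equations without non-degeneracy conditions}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We determine which analytic, translation invariant, quasi-linear Hamiltonian generalized KdV equations on the circle have small amplitude KAM tori of every dimension. There is an explicit exceptional family, which a change of variables transforms into the Airy equation, and whose small solutions have at most two independent frequencies. Every other equation has Cantor families of linearly stable quasi-periodic solutions with any number of frequencies, for almost every choice of the tangential sites. When the cubic and quartic terms are non-resonant, we allow dependence on $x$ from degree five on, and we replace the hypotheses of Giuliani's theorem by an explicit condition on the sites. The proof combines a study of the Floquet exponents of travelling waves with a Nash-Moser scheme which needs no twist condition.
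\end{abstract}

\tableofcontents

\section{Introduction}

We study small quasi-periodic solutions of the quasi-linear generalized KdV equations
\begin{equation}\label{KdV}
u_t+u_{xxx}-\pa_x\big[(\pa_uf)(x,u,u_x)-\pa_x((\pa_pf)(x,u,u_x))\big]=0,\qquad x\in\T:=\R/2\pi\Z,
\end{equation}
where $f(x,u,p)$ is a real smooth function of the form
\begin{equation}\label{f}
f=c_1p^3+c_2p^2u+c_3u^3+c_4p^4+c_5p^3u+c_6p^2u^2+c_7u^4+f_{\geq5}(x,u,p)
\end{equation}
and $f_{\geq5}$ vanishes to order five at $u=p=0$. The monomials $u^2p$ and $u^3p$ are omitted because they do not contribute to \eqref{KdV}. On real functions with zero average, \eqref{KdV} is the Hamiltonian system
\[
u_t=X(u):=\pa_x\nabla H(u),\qquad H(u):=\int_\T h(x,u,u_x)\,dx,\qquad h:=\frac{p^2}{2}+f,
\]
with symplectic form $\Omega(u,v):=\int_\T(\pa_x^{-1}u)\,v\,dx$. All the solutions of the Airy equation $u_t+u_{xxx}=0$ are $2\pi$-periodic in time, and \eqref{KdV} contains no parameter. So independent frequencies can only be produced by $f$, and one would like to know exactly which $f$ produce them.

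We recall the results which are closest to ours. KAM theory for semilinear perturbations of KdV is due to Kuksin \cite{K} and Kappeler-P\"oschel \cite{KP}. Quasi-linear perturbations were first treated by Baldi-Berti-Montalto, for the forced Airy equation \cite{Airy} and then for small solutions of KdV \cite{KdV} and mKdV \cite{mKdV}. Berti-Kappeler-Montalto \cite{BKM} proved the persistence of large finite gap tori of KdV. Infinite dimensional tori have recently been constructed for perturbations of mKdV by Wu-Yuan \cite{WY} and for generalized Benjamin-Ono equations by Huang \cite{Hu}. Periodic solutions of generalized KdV equations are studied by Sun \cite{Sun}. The extension of \cite{KdV} to leading nonlinearities $u^m$, $m\geq4$, is suggested in the introduction of that paper.

The general density \eqref{f} was considered by Giuliani \cite{G}. He calls the coefficients \emph{resonant} if
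\begin{equation}\label{res}
c_3=c_7=c_4-2c_1^2=6c_6-7c_2^2=0.
\end{equation}
His Theorem 1.3 gives linearly stable quasi-periodic solutions when the coefficients are non-resonant and satisfy two further conditions $(\mathtt C1)$-$(\mathtt C2)$, the quintic part of $f$ does not depend on $x$, and the tangential sites are generic. In particular the sites must satisfy a hypothesis $(\mathtt S)$ which excludes quintic resonances. To our knowledge no general result covers the resonant case \eqref{res}, in which the twist of the quartic normal form degenerates. This case contains all the equations $u_t+u_{xxx}\pm\pa_x(u^m)=0$ with $m\geq4$.

For analytic densities independent of $x$, we replace all the hypotheses on $f$ by a necessary and sufficient one. This also explains \eqref{res}: these relations describe the $4$-jets of a family of linearizable equations.

\subsection{Main results}

Fix $\nu\geq1$ and an integer $s_0\geq\nu+5$. Given distinct positive integers $\kappa_1,\dots,\kappa_\nu$, the \emph{tangential sites}, we put
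\[
S:=\{\pm\kappa_1,\dots,\pm\kappa_\nu\},\qquad \kappa:=(\kappa_1,\dots,\kappa_\nu),\qquad \ob:=(\kappa_1^3,\dots,\kappa_\nu^3).
\]
A property holds for \emph{almost every} $S$ if the proportion of $\kappa\in\{1,\dots,M\}^\nu$ which satisfy it tends to $1$ as $M\to\infty$.

\begin{defi}\label{KAMset}
We call $S$ a \emph{KAM set} if there is a set $\mathcal C\subset\R^\nu_+$, of density $1$ at the origin, with the following property. For each $\xi\in\mathcal C$, equation \eqref{KdV} has a linearly stable solution $u=U(\omega t,x)$, with diophantine frequency vector $\omega=\ob+O(|\xi|)$, such that
\begin{equation}\label{sol}
U(\ph,x)=\sum_{i=1}^\nu2\sqrt{\xi_i}\,\cos(\ph_i+\kappa_ix)+o(\sqrt{|\xi|})\qquad\text{in }H^{s_0}(\T^{\nu+1}),
\end{equation}
and the remainder is orthogonal to the functions $e^{\pm\ii(\ph_i+\kappa_ix)}$.
\end{defi}

Linear stability means that the linearized equation is reducible to constant coefficients, and that each of its solutions with zero average datum in $H^3(\T)$ is bounded in $H^3(\T)$ up to a drift $t\,c\cdot\pa_\ph U(\omega t,x)$, $c\in\R^\nu$, along the torus.

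\begin{defi}\label{lin}
A density is \emph{linearizable} if near the origin it has the form
\begin{equation}\label{hstar}
h_*(u,p)=\frac{p^2}{2(1+\ta u)^6\,(1+\psi(u)p)}+\chi(u)p
\end{equation}
for a real number $\ta$ and smooth functions $\psi,\chi$. To an arbitrary density $h(u,p)$ we associate the $h_*$ with
\[
\ta:=-c_2/3,\qquad \psi(u):=-\tfrac13(1+\ta u)^6\,h_{ppp}(u,0),\qquad \chi(u):=h_p(u,0),
\]
and we denote by $\tn\in\{3,4,\dots,\infty\}$ the order of vanishing of $h-h_*$ at the origin.
\end{defi}

The Taylor series of $h-h_*$ contains no monomial $u^mp$ or $u^mp^3$, and it begins with
\[
c_3u^3+(c_4-2c_1^2)p^4+(c_6-\tfrac76c_2^2)u^2p^2+c_7u^4.
\]
So the coefficients are non-resonant exactly when $\tn\le4$. An analytic $h$ is linearizable if and only if $\tn=\infty$.

\begin{teor}\label{T1}
Let $f$ be independent of $x$.
\begin{itemize}
\item[(i)] If $\tn<\infty$, then for every $\nu\geq1$ almost every $S$ is a KAM set.
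\item[(ii)] If $h$ is linearizable, then every global $C^4$ solution with $u,u_x$ uniformly small satisfies $u(t+T,x+c)=u(t,x)$ for some $T>0$ and $c\in\R$. In particular there is no KAM set with $\nu\geq3$.
\end{itemize}
If $f$ is analytic, exactly one of the two cases occurs.
\end{teor}

For non-resonant coefficients we can describe the good sites explicitly, and $f_{\geq5}$ is arbitrary. Let
\begin{align}
\Lambda(j)&:=(12c_4-24c_1^2)j^4+(4c_6-\tfrac{14}{3}c_2^2)j^2+12c_7-4c_2c_3+6c_3^2j^{-2},\label{Lambda}\\
\Theta(j)&:=(4c_6-\tfrac{16}{3}c_2^2)j^2+24c_7-16c_2c_3.\notag
\end{align}
Then $\Lambda\equiv0$ if and only if \eqref{res} holds. Otherwise $\Lambda$ has at most three positive zeros, and we set
\begin{equation}\label{G}
\tg:=\Theta/\Lambda,\qquad G_0:=\sum_i\tg(\kappa_i),\qquad G_2:=\sum_i\kappa_i^2\,\tg(\kappa_i).
\end{equation}

\begin{teor}\label{T2}
Let $f$ be as in \eqref{f}, with non-resonant coefficients.
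\begin{itemize}
\item[(i)] Assume that $\Lambda(\kappa_i)\neq0$ for all $i$. Then $S$ is a KAM set provided that $G_0\neq1$ and there are no integers $\tp\neq0$ and $j,k\notin S$ with
\begin{equation}\label{arith}
\tp\,\tg(\kappa_i)/\kappa_i\in\Z\quad\forall i,\qquad j-k=\tp\,(G_0-1),\qquad j^3-k^3=\tp\,G_2.
\end{equation}
If $f$ is independent of $x$, it is enough that $(G_0,G_2)\neq(1,0)$.
\item[(ii)] There is $J=J(\nu,c_1,\dots,c_7)$ such that every $S$ with $\min_i\kappa_i\geq J$ is a KAM set, in each of the following cases:
\begin{itemize}
\item[(a)] $f$ is independent of $x$;
\item[(b)] $\tg$ is not a non-zero constant and $\tg(\infty)\neq1/\nu$. This holds whenever $c_4\neq2c_1^2$.
\end{itemize}
\item[(iii)] If $f=c_3u^3+f_{\geq5}$ or $f=c_7u^4+f_{\geq5}$, then every $S$ is a KAM set.
\end{itemize}
\end{teor}

Some remarks on these statements are in order.
\begin{itemize}
\item Theorem \ref{T2} does not require $(\mathtt S)$, $(\mathtt C1)$, $(\mathtt C2)$, or that the quintic part of $f$ be independent of $x$. The sites in (ii) are generic in the sense of \cite{G}. Condition $(\mathtt C2)$ involves a quotient with denominator $9c_4-18c_1^2$, so (ii)(b) contains the theorem of \cite{G} whenever that quotient is defined. Part (iii) removes all the conditions on the sites from the main theorems of \cite{KdV} and \cite{mKdV}.
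\item In Theorem \ref{T1}(i), ``almost every'' cannot be replaced by ``every''; see Remark \ref{counter}.
\item We take $f\in C^\infty$ for simplicity. Only a finite Taylor expansion and finitely many Sobolev norms are used, so $f\in C^q$ is enough. Here $q$ depends on $\nu,s_0$ in Theorem \ref{T2}, and also on $\tn$ in Theorem \ref{T1}(i).
\item We make no claim for smooth non-linearizable densities with $\tn=\infty$, nor for $x$-dependent densities with resonant coefficients. For $x$-dependent densities not covered by (ii)(b) or (iii), we only have the criterion of Theorem \ref{T2}(i).
\end{itemize}

We now outline the proof and indicate the origin of the tools.

\smallskip\noindent\textbf{The linearizable equations}. In Section \ref{sec:lin} we use a change of variables which preserves the class \eqref{KdV} and sends \eqref{hstar} to the Airy density. It combines a canonical point transformation with a reciprocal transformation. Both are known in the theory of integrable equations; see Meshkov-Sokolov \cite{MS}, whose classification contains the densities \eqref{hstar} up to equivalence, and Ferapontov-Pavlov \cite{FP}. The new point is that these densities are the only obstruction.

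\smallskip\noindent\textbf{Bifurcation analysis}. In Section \ref{sec:BNF} we construct approximate solutions to any order, together with their Floquet exponents. For non-resonant coefficients we get past the resonances of order five and higher by dividing by the amplitude dependent frequency shifts, as in the rational normal forms of Bernier-Gr\'ebert \cite{BG}. For resonant coefficients, the first relevant term of the frequencies may have arbitrarily high order. In Section \ref{sec:sites} we show that it is enough to know the frequencies when a single mode is excited. These are Floquet exponents of travelling waves. After the change of variables of Section \ref{sec:lin}, the first term of $h-h_*$ gives them a pole at a \emph{complex} wave number, which no other term can cancel. The idea of testing an equation on its resonant manifolds goes back to Zakharov-Schulman \cite{ZS}.

\smallskip\noindent\textbf{The Nash-Moser iteration, measure estimates and stability}. The linearized operator is reduced by the transformations of \cite{Airy}. We treat these transformations as unknowns, so that the nonlinear functional of Section \ref{sec:red} contains no small divisors, and one iteration produces both the torus and its reducibility. The tangential directions are controlled through the isotropy of the torus, as in Zehnder \cite{Z} and Berti-Bolle \cite{BB}. In place of a twist condition we use higher derivatives of the divisors, in the manner of R\"ussmann \cite{Ru}.

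\section{Preliminaries}

\subsection{Functional setting}

A \emph{box} $\Xi$ is a product of $\nu$ compact intervals of $(0,\infty)$. Our objects depend on a parameter $\xi\in\Xi$. An integer $r\geq1$ will be chosen later, and \emph{every norm includes the supremum over the $\xi$-derivatives of order at most $r$}. We write $\|\cdot\|_s$ for the norm of $H^s(\T^{\nu+1})$ or $H^s(\T^\nu)$. We put $|l|:=\sum|l_i|$, $\langle l\rangle:=\max\{1,|l|\}$, $\langle l,j\rangle:=\max\{1,|l|,|j|\}$ and $\Dw:=\omega\cdot\pa_\ph$. Averages are denoted by $M_x,M_\ph$, and $\Ob:=M_\ph\Omega$.

An operator $A(\ph)$ on functions of $x$ with zero average has matrix entries $A_j^k(l)$. We use the decay norm of \cite{Airy} and a variant of it:
\[
|A|_s^2:=\sum_{l,m}\langle l,m\rangle^{2s}\sup_{j-k=m}|A_j^k(l)|^2,\qquad \|A\|_s:=|A|_s+|[\pa_x^3,A]|_s .
\]
Note that $|[\pa_x,A]|_s\le|[\pa_x^3,A]|_s$. For $s\geq s_0$ we have the tame inequality $|AA'|_s\le C(s)(|A|_s|A'|_{s_0}+|A|_{s_0}|A'|_s)$, and the analogous ones for $\|AA'\|_s$, $\|Ag\|_s$ and products of functions. An operator is \emph{Hamiltonian} if it is real and antisymmetric for $\Omega$, and \emph{symplectic} if it is real and preserves $\Omega$.

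Let $H_S$ be the space of real functions with Fourier support in $S$. Let $\tl(\pm\kappa_i)$ be $\pm$ the $i$-th vector of the standard basis of $\Z^\nu$. We set $j^*:=0$ for $j\in S$, and $\tl(j):=0$, $j^*:=j$ for $j\notin S$. The \emph{rotation}
\[
\cQ(\ph)e^{\ii jx}:=e^{\ii\tl(j)\cdot\ph}e^{\ii jx}
\]
is symplectic. We denote by $P$ the projection on the functions in $H_S$ which are independent of $\ph$.

If $f$ is independent of $x$, all functions and operators are required to be invariant under the translations $(\ph,x)\mapsto(\ph-\kappa\theta,x+\theta)$, $\theta\in\R$. After the rotation, this means that functions are supported on $\kappa\cdot l=j^*$, and operators on $\kappa\cdot l=j^*-k^*$. Every construction below preserves this symmetry.

\subsection{Resonances}

For $l\in\Z^\nu$ and $j,k\in\Z\setminus S$, the value $0$ included, let
\[
E:=\ob\cdot l-j^3+k^3,\qquad \tp:=\kappa\cdot l-j+k .
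\]
Let $\cI$ consist of the triples $(l,0,0)$ with $l\neq0$, and of the triples $(l,j,k)$ with $j\neq k$. If $f$ is independent of $x$, we keep among the latter only those with $\tp=0$. A triple $(l,j,j)$ is identified with $(l,0,0)$. We shall use the identities
\begin{gather}
4(j^3-k^3)=(j-k)\big(3(j+k)^2+(j-k)^2\big),\quad\text{whence}\quad|j-k|^3\le4|j^3-k^3|,\label{cubes}\\
j_1^3+j_2^3+j_3^3+j_4^3=-3(j_1+j_2)(j_1+j_3)(j_2+j_3)\quad\text{if }j_1+j_2+j_3+j_4=0.\label{four}
\end{gather}
We say that $S$ is \emph{$L$-non-resonant} if no triple in $\cI$ with $|l|\le L$ has $E=\tp=0$.

\begin{lem}\label{density}
For every $L$, almost every $S$ is $L$-non-resonant.
\end{lem}

\begin{proof}
Let $E=\tp=0$ for a triple in $\cI$. Then $l\neq0$. If $|l|\le2$, write $l=\tl(j_1)+\tl(j_2)$ with $j_1\in S$, $j_2\in S\cup\{0\}$ and $j_1+j_2\neq0$. By \eqref{four} we get $j_1\in\{j,-k\}$, which is impossible. If $|l|\geq3$, then by \eqref{cubes} the polynomial
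\[
Q_l(\kappa):=3(\kappa\cdot l)\Big(4\sum l_i\kappa_i^3-(\kappa\cdot l)^3\Big)
\]
takes at $\kappa$ the square value $(3(\kappa\cdot l)(j+k))^2$. At the point $(\operatorname{sign}l_i)_i$ it equals $3|l|^2(4-|l|^2)<0$, so it is not the square of a rational polynomial. By Cohen's quantitative form of Hilbert's irreducibility theorem (\cite{Co}; see also \cite[\S3.4]{Se}), such a polynomial takes a square value at $O(M^{\nu-1/2}\log M)$ points of $\{1,\dots,M\}^\nu$. Only finitely many $l$ are involved.
\end{proof}

The derivatives of the small divisors will be described by a vector of the form
\begin{equation}\label{Delta}
\Delta(l,j,k)=\mathbb Al+\tp\,\mathbf c-\mathbf r_j+\mathbf r_k\in\R^\nu,\qquad \mathbf r_0=0,\quad \sup_j|\mathbf r_j|<\infty,
\end{equation}
where $\mathbb A$ is a real matrix and $\mathbf c\in\R^\nu$. We call $\Delta$ \emph{transversal} if, for some $c>0$,
\begin{equation}\label{transv}
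|E|+|\Delta|\geq c\langle l\rangle\qquad\text{on }\cI.
\end{equation}

\begin{lem}\label{criterion}
Let $\mathbb B:=\mathbb A+\mathbf c\,\kappa^T$. Then $\Delta$ is transversal if both of the following hold:
\begin{itemize}
\item[(a)] no triple in $\cI$ has $E=0$ and $\Delta=0$;
\item[(b)] $\mathbb B$ is invertible, or $f$ is independent of $x$ and $\ker\mathbb B\cap\kappa^\perp=\ker\mathbb B\cap\ob^\perp=\{0\}$.
\end{itemize}
\end{lem}

\begin{proof}
If $\tp=0$ then $\kappa\cdot l=j-k$, and if $j=k$ then $\ob\cdot l=E$. So (b) gives $|l|\le C(|\mathbb Bl|+|j-k|+|E|)$ on $\cI$. Moreover $\mathbb Bl=\Delta+O(1+|j-k|)$, and $|j-k|^3\le C(|E|+|l|)$ by \eqref{cubes}. This proves \eqref{transv} for large $|l|$. For bounded $l$ we have $|E|\geq1$ except for finitely many triples of $\cI$, and (a) applies to these.
\end{proof}

\section{The linearizable equations}\label{sec:lin}

In this section $h=h(u,p)$. Put $F:=h_u-\pa_xh_p$ and $\te:=ph_p-h$, evaluated at $p=u_x$, so that $\te_x=-u_xF$. Along a solution,
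\begin{equation}\label{cons}
u_t=F_x,\qquad (u^2/2)_t=(uF+\te)_x.
\end{equation}
Given $\ta$ and $\psi$, let $\tw:=1+\ta u$. By \eqref{cons} the form
\begin{equation}\label{dy}
dy:=\tw^2\,dx+2\ta(\tw F+\ta\,\te)\,dt+\tw^2\psi(u)\,du
\end{equation}
is closed. For small $u,u_x$ we have $y_x=\tw^2(1+\psi u_x)>0$, so $(t,y)$ are coordinates.

\begin{lem}\label{change}
The function $\tilde u:=u/\tw$ of $(t,y)$ solves the equation with density $\tilde h$ defined by
\begin{equation}\label{htilde}
\tilde h(\tilde u,\tilde p):=\frac{h(u,p)}{\tw^2(1+\psi p)},\qquad \tilde p:=\frac{p}{\tw^4(1+\psi p)} .
\end{equation}
The density \eqref{hstar} is sent to $\tilde p^2/2+\tilde\chi(\tilde u)\tilde p$, with $\tilde\chi(\tilde u)=\tw^2\chi(u)$, whose equation is the Airy equation.
\end{lem}

\begin{proof}
Since $d\tilde u=\tw^{-2}du$, we have $\tilde u_y=\tilde p$. At fixed $u$, the quantity $-\te$ is the derivative of $h/p$ with respect to $1/p$. From $\tilde h/\tilde p=\tw^2h/p$ and $1/\tilde p=\tw^4(1/p+\psi)$ we get $\tilde\te=\te/\tw^2$. Then $\tilde\te_y=-\tilde u_y\tilde F$ gives $\tilde F=F+2\ta\te/\tw$. These are identities between functions of $(u,u_x,u_{xx})$, so they extend to $u_x=0$. Therefore
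\[
\tilde u\,dy+\tilde F\,dt=(u+\ta u^2)\,dx+\big(F+2\ta(uF+\te)\big)dt+u\tw\psi\,du .
\]
This form is closed by \eqref{cons}, which means that $\tilde u_t=\tilde F_y$. The last assertion follows by substitution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(ii)]
The form \eqref{dy} is closed and periodic in $x$, so $y(t,x+2\pi)-y(t,x)$ is a constant $L>0$. Thus $\tilde u$ is an $L$-periodic solution of the Airy equation, and it has period $T=L^3/(4\pi^2)$ in time. Solving \eqref{dy} for $dx$ gives a form in $(t,y)$ whose coefficients depend only on $\tilde u$ and its derivatives. Hence $x(t+T,y)-x(t,y)$ is a constant $c$, and $u(t+T,x+c)=u(t,x)$. For a solution as in Definition \ref{KAMset}, this forces $\omega_iT+\kappa_ic\in2\pi\Z$ for all $i$. So at most two of the $\omega_i$ are rationally independent.
\end{proof}

\section{Reduction of the linearized operator}\label{sec:red}

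We look for zeros of $\cF(u,\omega):=\Dw u-X(u)$. The linearized operator is
\[
\cL=\Dw+\pa_x(\pa_xa_1\pa_x+a_0),\qquad a_1:=h_{pp},\quad a_0:=\pa_x(h_{up})-h_{uu}.
\]
For all $u$ and $\omega$ we have
\begin{equation}\label{Noether}
\Ob(\pa_{\ph_i}u,\pa_{\ph_k}u)=0,\qquad \Ob(\cF(u,\omega),\pa_{\ph_k}u)=0 .
\end{equation}
Indeed, the first expression is antisymmetric in $i,k$, and an integration by parts shows that it is symmetric. The second identity then follows from $\Omega(X(u),\pa_{\ph_k}u)=\pa_{\ph_k}H(u)$.

A \emph{state} is $W=(u,\omega,\alpha,\zeta,\Phi)$, where $\alpha,\zeta$ are real functions of $\ph$ and $\Phi(\ph)$ is symplectic. If $f$ is independent of $x$, we require $\Phi\cQ^{-1}$ to be invariant. We set
\[
\|W\|_s:=\|u\|_s+|\omega-\ob|+\|\alpha\|_s+\|\zeta\|_s+\|\Phi-\cQ\|_s,
\]
and we only consider states which are small in a fixed low norm.

\subsection{Space reduction, time reduction and descent}

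Define $b_3(\ph):=(M_xa_1^{-1/3})^{-3}$, and let $y=x+\beta(\ph,x)+\zeta(\ph)$, where $M_x\beta=0$ and $a_1y_x^3=b_3$. The map $(\cA g)(\ph,x):=y_x\,g(\ph,y)$ is symplectic. Since $(a_1y_x^3)_x=0$, the chain rule gives
\begin{equation}\label{space}
\cA^{-1}\cL\cA=\Dw+b_3\pa_y^3+\pa_y\circ b_1,\qquad b_1(\ph,y(\ph,x))=\Dw y+a_0y_x+(a_1y_{xx})_x .
\end{equation}
We have $M_yb_1=\bar b+\Dw\zeta$, where $\bar b(\ph)$ depends only on $u,\omega$. Put
\begin{equation}\label{e3e1}
\begin{gathered}
m_3:=M_\ph b_3,\qquad m_1:=M_\ph\bar b,\qquad \varrho:=1+\Dw\alpha,\\
e_3:=b_3-m_3\varrho,\qquad e_1:=\bar b+\Dw\zeta-m_1\varrho .
\end{gathered}
\end{equation}
The functions $e_3,e_1$ have zero average. Let $(\cB g)(\ph,y):=g(\ph+\omega\alpha(\ph),y)$, so that $\Dw\cB=\varrho\,\cB\Dw$. With $\tilde b:=\cB^{-1}((b_1-M_yb_1)/\varrho)$ we obtain
\[
\cA^{-1}\cL\cA=e_3\pa_y^3+e_1\pa_y+\varrho\,\cB\,\big(\Dw+m_3\pa_y^3+m_1\pa_y+\pa_y\circ\tilde b\big)\,\cB^{-1}.
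\]
Let $\pi_0$ be the projection on functions with zero space average, and let
\[
A:=\pi_0\circ a\,\pa_y^{-1},\qquad a:=-(3m_3)^{-1}\pa_y^{-1}\tilde b,\qquad \cS:=e^A.
\]
The operator $A$ is Hamiltonian and of order $-1$. The first order terms of $m_3[\pa_y^3,A]+\pa_y\circ\tilde b$ cancel. For $n\geq2$, in each term of $[\pa_y^3,A^n]$ the first order factor $[\pa_y^3,A]$ is adjacent to a factor $A$. Hence
\begin{equation}\label{LR}
\cL_R:=\cS^{-1}\big(\Dw+m_3\pa_y^3+m_1\pa_y+\pa_y\circ\tilde b\big)\cS=\Dw+m_3\pa_y^3+m_1\pa_y+R,
\end{equation}
where $R$ is Hamiltonian and is given by a power series in $\tilde b$ and its derivatives, convergent in the decay norms. We now write $x$ for $y$.

\subsection{The nonlinear functional setting}

We have $\Phi^{-1}\cL_R\Phi=\Dw+m_3\pa_x^3+m_1\pa_x+T$, with the Hamiltonian operator
\[
T:=\Phi^{-1}\big((\Dw\Phi)+[m_3\pa_x^3+m_1\pa_x,\Phi]+R\Phi\big).
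\]
Let $[T]$ be the part of $T$ with $l=0$ and $j^*=k^*$. Put
\[
D:=m_3\pa_x^3+m_1\pa_x+[T],\qquad \cN:=\Dw+D,\qquad \cR:=T-[T].
\]
Then $D$ acts on $H_S$ as a Hamiltonian matrix $B$. For $j\notin S$, $j\neq0$, we have $De^{\ii jx}=-\ii\mu_je^{\ii jx}$ with
\begin{equation}\label{mu}
\mu_j=m_3j^3-m_1j+\mathtt r_j\in\R,\qquad |\mathtt r_j|\le|T|_{s_0}.
\end{equation}
We set $\mu_0:=0$. The small divisors are $\phi=\phi_{ljk}:=\omega\cdot l-\mu_j+\mu_k$. With $\cU:=\cA\cB\cS\Phi$ we have proved
\begin{equation}\label{conj}
\cL\,\cU=\varrho\,\cU(\cN+\cR)+\cA(e_3\pa_x^3+e_1\pa_x)\cA^{-1}\cU .
\end{equation}
Since $\varrho$ is the Jacobian of $\ph\mapsto\ph+\omega\alpha(\ph)$, we also have
\begin{equation}\label{sympl}
\Ob(\varrho\,\cU g_1,\cU g_2)=\Ob(g_1,g_2).
\end{equation}
The functional whose zeros we seek is
\[
\cE(W):=(\cF,e_3,e_1,\cR),
\]
its last component being measured in the decay norm. We shall also need the tangent vectors
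\[
V_i:=\cU^{-1}\pa_{\ph_i}u,\qquad V_i':=(\varrho\,\cU)^{-1}\pa_{\ph_i}u=\tilde\varrho\,V_i,\qquad \tilde\varrho:=\cB^{-1}(1/\varrho),\quad M_\ph\tilde\varrho=1 .
\]

\begin{lem}\label{tame}
There is $\sigma_0=\sigma_0(\nu,r,s_0)$ such that the following holds for $\|W\|_{s_0+\sigma_0}$, $\|W'\|_{s_0+\sigma_0}$ small and $s\geq s_0$. Let $Y$ be one of $\cE,m_3,m_1,\varrho^{\pm1},V_i,V_i',T$ (the last in the decay norm), and let $\mathcal Y$ be one of $\cA^{\pm1},\cU^{\pm1}$. Then $Y$ and $\mathcal Yg$ depend smoothly on $W$, and
\begin{gather*}
\|Y(W)\|_s\le C(s)(1+\|W\|_{s+\sigma_0}),\qquad \|Y(W)-Y(W')\|_{s_0}\le C\|W-W'\|_{s_0+\sigma_0},\\
\|\mathcal Yg\|_s\le C(s)\big(\|g\|_{s+\sigma_0}+\|W\|_{s+\sigma_0}\|g\|_{s_0+\sigma_0}\big),\\
\|V_i-\cQ^{-1}\pa_{\ph_i}u\|_{s_0}+\|V_i'-\cQ^{-1}\pa_{\ph_i}u\|_{s_0}\le C\|W\|_{s_0+\sigma_0}^2 .
\end{gather*}
\end{lem}

\begin{proof}
No small divisor occurs in the definitions. They use only derivatives, averages, $\pa_x^{-1}$, products, composition with smooth functions, composition with and inversion of diffeomorphisms close to the identity, and convergent power series of operators. These operations are smooth tame maps, that is, they and all their differentials satisfy tame estimates with a loss independent of $s$. This class is closed under composition; see \cite[Part II]{Ha} and, for the decay norms, \cite[Section 2]{Airy}. The derivatives in $\xi$ are bounded by the chain rule, and the differences by the mean value theorem. For the last bound, note that $\cU=\cQ$ and $\varrho=1$ at the state $(0,\ob,0,0,\cQ)$.
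\end{proof}

At that state $B=0$ and $\phi=E$. In $\phi/m_3$ the coefficient of $j^3-k^3$ does not depend on $W$. So \eqref{mu} and Lemma \ref{tame} give, in $C^r$ with respect to $\xi$,
\begin{equation}\label{phiLip}
\Big|\frac{\phi}{m_3}(W)-\frac{\phi}{m_3}(W')\Big|\le C\|W-W'\|_{s_0+\sigma_0}\big(\langle l\rangle+|j-k|\big).
\end{equation}

\subsection{The tangential directions}

From now on $\e>0$ is small and
\[
v:=\sum_{i}2\sqrt{\xi_i}\cos(\ph_i+\kappa_ix),\qquad \xi\in\Xi .
\]
All our states satisfy $u=\e v+O(\e^2)$ and $\|W\|_{s_0+\sigma_0}=O(\e)$. By Lemma \ref{tame},
\begin{equation}\label{PV}
B=O(\e),\qquad PV_i,\ PV_i'=-2\e\sqrt{\xi_i}\,\sin(\kappa_ix)+O(\e^2).
\end{equation}

\begin{lem}\label{nilp}
Fix $\xi$, and let $\delta:=\max_i(\|(I-P)V_i\|_{s_0}+|BPV_i|)$. Then $|B^2|\le C\e^{-2}\delta$. If $\delta=0$, the range of $B$ lies in the span of the $V_i$.
\end{lem}

\begin{proof}
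By \eqref{Noether} and \eqref{sympl}, $\Ob(\tilde\varrho V_i,V_k)=0$. Since $M_\ph\tilde\varrho=1$, we get $\Omega(PV_i,PV_k)=O(\delta)$. For a unit vector $z\in H_S$, use \eqref{PV} to write
\[
Bz=\sum x_iPV_i+\sum x_i'\cos(\kappa_ix),\qquad x_i=O(\e^{-1}).
\]
We have $\Omega(Bz,PV_k)=-\Omega(z,BPV_k)=O(\delta)$. The matrix $\Omega(\cos(\kappa_ix),PV_k)$ has an inverse of size $O(\e^{-1})$, so $x_i'=O(\e^{-2}\delta)$. Applying $B$ again gives the bound.
\end{proof}

\begin{defi}\label{approx}
An \emph{approximate solution of order $K$ and type $(r,\Delta)$} on $\Xi$ is a family of states $W_0(\e,\xi)$, smooth up to $\e=0$, such that in every norm
\begin{itemize}
\item[$(\mathtt A1)$] $\|W_0\|_s=O(\e)$, $u=\e v+O(\e^2)$, and $\omega=\ob+\e^2\eta(\xi)+O(\e^3)$ with $\eta$ linear and independent of $\Xi$;
\item[$(\mathtt A2)$] $\cE(W_0)=O(\e^K)$ and $B^2=O(\e^{K-4})$;
\item[$(\mathtt A3)$] $\frac1{r!}\pa_{\xi_i}^r(\phi/m_3)=\e^{2r}\Delta_i+O\big(\e^{2r+1}(\langle l\rangle+|j-k|)\big)$, uniformly on $\cI$, for $i=1,\dots,\nu$.
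\end{itemize}
\end{defi}

The following result is proved in Section \ref{sec:NM}.

\begin{teor}\label{NM}
For each $r\geq1$ there is $K=K(\nu,r,s_0)$ with the following property. Let $\Delta$ be transversal. Assume that an approximate solution of order at least $K$ and type $(r,\Delta)$ exists on every box which avoids a given finite union of hyperplanes through the origin. Then $S$ is a KAM set.
\end{teor}

\section{Birkhoff normal form and approximate solutions}\label{sec:BNF}

We compute with power series in $\e$ modulo a sufficiently high fixed power. Their coefficients are smooth in $x$ and $\xi$, and are trigonometric polynomials in $\ph$ of degree bounded independently of $\xi$. The series for $u,\omega,\alpha,\zeta$ are then truncated, and $\Phi$ is a finite product of exponentials of Hamiltonian operators and of $\cQ$. By Lemma \ref{tame} and Taylor's formula, the formal identities become estimates.

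Let $L_0:=\mathcal D_{\ob}+\pa_x^3$. Its eigenvalues belong to $\ii\Z$, so it is invertible on the complement of its kernel. We shall use two observations.

\smallskip\noindent\textbf{Averaging}. An entry of an operator is called \emph{resonant} if $\ob\cdot l=j^3-k^3$. For bounded $l$, the other entries have divisors of size at least $c\langle j^3-k^3\rangle$. Therefore, if $T_m$ is Hamiltonian with finite decay norms, there is a Hamiltonian $\Psi$, with $\|\Psi\|_s<\infty$ for all $s$, such that $[L_0,\Psi]+T_m$ is the resonant part of $T_m$. Successive conjugations by such maps $e^{\e^m\Psi}$, $m=1,2,\dots$, transform $\cL_R$ into an operator $\cL'$ which commutes with $L_0$, up to the chosen order.

\smallskip\noindent\textbf{The bound on $B^2$}. Suppose that $\cE(W_0)=O(\e^K)$. From $\cL\pa_{\ph_i}u=\pa_{\ph_i}\cF$ and \eqref{conj} we get $\cN V_i=O(\e^K)$. In both constructions below, $\cN$ is formally invertible, with a loss of at most $\e^{-2}$, on the Fourier modes which occur in the first $K$ Taylor coefficients of $(I-P)V_i$. Thus $(I-P)V_i=O(\e^{K-2})$. Since $BPV_i=P\cN V_i$, Lemma \ref{nilp} gives $B^2=O(\e^{K-4})$.

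\subsection{Non-resonant coefficients}

Put
\[
\Theta_1(m):=(24c_4-48c_1^2)m^2+4c_6-\tfrac{16}{3}c_2^2,\qquad \Gamma(j,m):=j^2\Theta_1(m)+\Theta(m).
\]

\begin{lem}\label{quartic}
There is a translation invariant map $\Upsilon(w)=w+\Upsilon_2(w,w)+\Upsilon_3(w,w,w)$, whose coefficients have polynomial growth, such that $u=\Upsilon(w)$ formally transforms \eqref{KdV} into $w_t+w_{xxx}=Z(w)+O(w^4)$, with
\begin{equation}\label{Z}
Z(w)_j=\ii j\Big(\sum_{m\geq1}\Gamma(j,m)|w_m|^2-\Lambda(j)|w_j|^2\Big)w_j .
\end{equation}
\end{lem}

\begin{proof}
The quadratic and cubic parts of $X$ are
\[
X_2(u,u)_j=\frac{\ii j}2\sum\sT(j_1,j_2,-j)u_{j_1}u_{j_2},\qquad X_3(u)_j=\frac{\ii j}6\sum\mathsf Q(j_1,j_2,j_3,-j)u_{j_1}u_{j_2}u_{j_3}.
\]
The sums run over indices which add up to $j$, the symbols are symmetric, and
\begin{align*}
\sT(j_1,j_2,j_3)&=-6\ii c_1j_1j_2j_3+c_2(j_1^2+j_2^2+j_3^2)+6c_3,\\
\mathsf Q(j,-j,m,-m)&=24c_4j^2m^2+4c_6(j^2+m^2)+24c_7.
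\end{align*}
Since $j_1^3+j_2^3-j^3=-3j_1j_2j$, the quadratic terms are removed by
\[
\Upsilon_2(w,w)_j=-\sum\frac{\sT(j_1,j_2,-j)}{6j_1j_2}w_{j_1}w_{j_2},\qquad j\neq0.
\]
The cubic term becomes $X_3(w)+2X_2(w,\Upsilon_2(w,w))$. By \eqref{four}, $\Upsilon_3$ removes all of it except the monomials $|w_m|^2w_j$. For $m\neq|j|$ their coefficient, divided by $\ii j$, is
\[
\mathsf Q(j,-j,m,-m)-\frac{|\sT(j,m,-j-m)|^2-|\sT(j,-m,m-j)|^2}{3jm}=\Gamma(j,m).
\]
For $m=|j|$ it is
\[
\frac12\mathsf Q(j,-j,j,-j)-\frac{|\sT(j,j,-2j)|^2}{6j^2}=\frac12\Gamma(j,j)-\frac{(2c_2j^2+6c_3)^2}{6j^2}=\Gamma(j,j)-\Lambda(j).\qedhere
\]
\end{proof}

Formula \eqref{Z} agrees with the twist matrix in the arXiv version of \cite{G}, except for the coefficient of $c_2c_3$ in $\Lambda$. This does not affect \eqref{res}.

\begin{prop}\label{PropA}
Let $\Delta_i:=-\kappa_i\Lambda(\kappa_i)l_i+\tp\,\Theta(\kappa_i)$, and assume that $\Delta$ is transversal. For every $K$ there is a finite union of hyperplanes through the origin such that every box which avoids it carries an approximate solution of order $K$ and type $(1,\Delta)$.
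\end{prop}

\begin{proof}
Let
\[
\mu_{j,2}:=j\sum_m\Gamma(j,\kappa_m)\xi_m,\qquad \eta_i:=\mu_{\kappa_i,2}-\kappa_i\Lambda(\kappa_i)\xi_i .
\]
Then $\mathcal D_\eta v=Z(v)$, and
\begin{equation}\label{first}
\eta\cdot l-\mu_{j,2}+\mu_{k,2}=E\sum_m\Theta_1(\kappa_m)\xi_m+\Delta\cdot\xi .
\end{equation}
The operator $\mathcal M:=\mathcal D_\eta-dZ(v)$ commutes with $L_0$. By \eqref{Z}, $\cQ^{-1}\mathcal M\cQ=\mathcal D_\eta+D_2$, where $D_2$ multiplies $e^{\ii jx}$ by $-\ii\mu_{j,2}$ for $j\notin S$. On $H_S$ it is a matrix $B_2$ which annihilates the sines and maps the cosines into their span, so that $B_2^2=0$.

When $E=0$, \eqref{first} is the linear form $\Delta\cdot\xi$, which is non-zero by \eqref{transv}. Only finitely many such forms occur up to a given order, and we take $\Xi$ away from their zeros. Then $\cQ^{-1}\mathcal M\cQ$ is invertible on the relevant modes of $\cQ^{-1}\ker L_0$ outside the range of $P$. Likewise, its commutator is invertible on the relevant resonant entries other than those with $l=0$, $j^*=k^*$.

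\smallskip\noindent\emph{Construction of $u$ and $\omega$.} We work with the variable $w$ of Lemma \ref{quartic}. For $w=\e v$ and $\omega=\ob+\e^2\eta$, the error in the equation is $O(\e^4)$. Suppose that it is $\e^mY+O(\e^{m+1})$, with $m\geq4$. Split $Y=Y'+Y''$, with $Y'$ in the range and $Y''$ in the kernel of $L_0$.

Since $\cF(\Upsilon(w),\omega)$ has the same leading term, \eqref{Noether} gives $\Ob(Y,\pa_{\ph_k}v)=0$ for all $k$. Hence $P\cQ^{-1}Y''$ is a combination of sines, and we can solve
\[
\mathcal My+\hat\eta\cdot\pa_\ph v=-Y'',\qquad y\in\ker L_0,\quad\hat\eta\in\R^\nu .
\]
We add $\e^{m-2}y-\e^mL_0^{-1}Y'$ to $w$ and $\e^{m-1}\hat\eta$ to $\omega$. The terms quadratic in the correction are $O(\e^{2m-3})$, so the new error is $O(\e^{m+1})$. We repeat this step and finally set $u=\Upsilon(w)$.

\smallskip\noindent\emph{Construction of $\alpha$ and $\zeta$.} Up to degree two in $u$, the functionals $b_3$ and $\bar b$ are invariant under translations of $x$. So their linear parts vanish, and their quadratic parts at $v$ do not depend on $\ph$. Thus $b_3-m_3$ and $\bar b-m_1$ are $O(\e^3)$. By \eqref{first}, inverting $\Dw$ costs at most $\e^{-2}$. We can therefore solve $e_3=e_1=0$ formally, with $\alpha,\zeta=O(\e)$ and $\varrho=1+O(\e^3)$.

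\smallskip\noindent\emph{Construction of $\Phi$.} Averaging gives $\cL'=L_0+\e L_1'+\e^2L_2'+\dots$, which commutes with $L_0$. Since $\varrho=1+O(\e^3)$, this operator is formally conjugate to $\cL$ modulo $\e^3$. On the other hand, $d\Upsilon(w)$ conjugates $\cL$ to $L_0+\e^2\mathcal M$ modulo $\e^3$. So there is $\mathcal T=I+\e\mathcal T_1+\e^2\mathcal T_2$ with $(L_0+\e^2\mathcal M)\mathcal T=\mathcal T\cL'+O(\e^3)$, that is,
\[
[L_0,\mathcal T_1]=L_1',\qquad [L_0,\mathcal T_2]+\mathcal M=L_2'+\mathcal T_1L_1'.
\]
In the Fourier basis of $L^2(\T^{\nu+1})$, a commutator with $L_0$ has no entries between equal eigenvalues of $L_0$. Hence $L_1'=0$ and $L_2'=\mathcal M$.

We now conjugate by $\cQ$. For $m=3,4,\dots$ we remove the part of the term of order $\e^m$ which lies outside $\{l=0,\ j^*=k^*\}$, by a map $e^{\e^{m-2}\Psi}$. Here $\Psi$ has only resonant entries and solves the homological equation for $\mathcal D_\eta+D_2$. It is Hamiltonian by uniqueness. It has finitely many entries with $j\neq k$, and the divisors of its diagonal entries outside $H_S$ do not depend on $j$, so $\|\Psi\|_s<\infty$. The other new terms have order at least $m+1$ and still commute with $\cQ^{-1}L_0\cQ$.

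This gives $(\mathtt A1)$ and $(\mathtt A2)$, with $B=\e^2B_2+O(\e^3)$ and $\mu_j=j^3+\e^2\mu_{j,2}+\dots$. Letting $j\to\infty$ in \eqref{mu} we find $m_3=1+\e^2\sum\Theta_1(\kappa_m)\xi_m+O(\e^3)$. Now $(\mathtt A3)$ follows from \eqref{first} and \eqref{mu}.
\end{proof}

\subsection{Non-resonant sites}\label{sec:lind}

\begin{prop}\label{PropB}
Let $f$ be independent of $x$, and let $S$ be $(K+2)$-non-resonant. On every box there is a family $W_0$ satisfying $(\mathtt A1)$ and $(\mathtt A2)$, such that $u,\omega,\alpha,\zeta,\Phi\cQ^{-1}$ are power series in $z_i:=\e\sqrt{\xi_i}e^{\ii\ph_i}$ and $\bar z_i$. In particular $\omega,m_3,m_1,\mu_j$ are power series in $\e^2\xi$.
\end{prop}

\begin{proof}
We start from $u=\e v$, $\omega=\ob$, and proceed by degree in $(z,\bar z)$. A term of degree $m$ is supported on $j=\kappa\cdot l$, $|l|\le m$. By non-resonance, the only such modes in $\ker L_0$ are $(\tl(j),j)$ with $j\in S$. The leading error on the other modes is removed by $L_0^{-1}$. On the mode $(\tl(\kappa_i),\kappa_i)$ the leading error is $z_i$ times a polynomial in $\e^2\xi$. This polynomial is purely imaginary by \eqref{Noether}, so the error is removed by a real correction of $\omega_i$.

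The equations $e_3=e_1=0$ involve only modes $l\neq0$ with $\kappa\cdot l=0$, for which $\ob\cdot l\neq0$. We solve them with $\alpha,\zeta$ of zero average. Finally we average $\cL_R$ and conjugate by $\cQ$. The remaining entries of degree less than $K$ have $E=\tp=0$ and $|l|\le K+2$, hence $l=0$ and $j^*=k^*$.
\end{proof}

\section{The choice of the tangential sites}\label{sec:sites}

\subsection{The diagonal case}

\begin{lem}\label{diag}
Let $\Delta_i=\mathbb A_{ii}\big(l_i-\tp\,\tg(\kappa_i)/\kappa_i\big)$, where $\mathbb A_{ii}\neq0$ and $\tg$ is a real rational function. Define $G_0,G_2$ as in \eqref{G}. Then $\Delta$ is transversal under the conditions of Theorem \ref{T2}(i). If $f$ is independent of $x$, these conditions hold as soon as $\min\kappa_i$ is large.
\end{lem}

\begin{proof}
The equation $\Delta=0$ reads $\kappa_il_i=\tp\,\tg(\kappa_i)$. It gives $\kappa\cdot l=\tp G_0$ and $\ob\cdot l=\tp G_2$. If $\tp=0$, then $l=0$ and $j=k$, so the triple is not in $\cI$. If $\tp\neq0$ and $E=0$, we get \eqref{arith}. For $f$ independent of $x$, a triple of $\cI$ with $\tp\neq0$ has $j=k=0$, and then \eqref{arith} forces $(G_0,G_2)=(1,0)$. This proves (a) of Lemma \ref{criterion}.

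In the same way, $\ker\mathbb B=\{0\}$ if $G_0\neq1$. If $G_0=1$, the kernel is spanned by a vector with $\kappa\cdot l=1$ and $\ob\cdot l=G_2$. This proves (b). Finally, $\tg$ either vanishes identically or has constant sign near $+\infty$. So for large sites $G_2=0$ implies $G_0=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Parts (i) and (ii)(a) follow from Lemma \ref{diag}, Proposition \ref{PropA} and Theorem \ref{NM}.

In case (ii)(b), for large sites we have $|G_0-1|\geq c(1+|G_0|)$, and the $\tg(\kappa_i)$ all have the same sign. Assume \eqref{arith}. By \eqref{cubes}, $\tp^2|G_0-1|^3\le4|G_2|$, which is impossible if $\tg\equiv0$. Otherwise let $\bar\kappa:=\max\kappa_i$. The non-zero integer $\bar l:=\tp\,\tg(\bar\kappa)/\bar\kappa$ satisfies
\[
\bar l^{\,2}\le4\,\tg(\bar\kappa)^2\,|G_0|\,|G_0-1|^{-3}\le C .
\]
If $\tg(\infty)=0$, the middle term tends to zero, a contradiction. If not, $j/\tg(j)$ is an odd rational function which is $O(j)$. It is not a polynomial, because $\tg$ is not constant. A non-polynomial rational function takes integer values at only finitely many integers. Since $\tp=\bar l\bar\kappa/\tg(\bar\kappa)$ and $\bar l$ ranges over a fixed finite set, $\bar\kappa$ is bounded. So \eqref{arith} has no solution for large sites. If $c_4\neq2c_1^2$, then $\tg(\infty)=0$ by \eqref{Lambda}, so (b) applies.

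In the first case of (iii), $\Lambda$ has no zeros and $\tg\equiv0$, so \eqref{arith} is impossible. In the second, $\Lambda=12c_7$ and $\tg\equiv2$. If \eqref{arith} holds, the integers $l_i=2\tp/\kappa_i$ have distinct non-zero moduli, and \eqref{cubes} gives
\[
3(j+k)^2=\tp^2\Big(\frac{32}{2\nu-1}\sum_il_i^{-2}-(2\nu-1)^2\Big).
\]
Since $\sum l_i^{-2}<2$, we must have $\nu\le2$. For $\nu=1$ the number $3(32-l_1^2)$ would be a square, which forces $l_1^2\equiv2$ modulo $3$. For $\nu=2$ one of the $|l_i|$ equals $1$. If the other equals $m$, then $5m^2+32$ would be a square, which is impossible modulo $5$.
\end{proof}

\subsection{Floquet exponents of travelling waves}

Theorem \ref{T1}(i) for $\tn\le4$ follows from Theorem \ref{T2}(ii)(a). So we now assume that $f$ is independent of $x$ and that $5\le\tn<\infty$. We put $d:=\tn-2\geq3$.

For real $\varkappa>0$, the recursion of Proposition \ref{PropB} with a single mode gives a unique formal travelling wave
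\[
u=2\e\cos\theta+O(\e^2),\qquad\theta=\varkappa x+\omega t,\qquad\omega=\varkappa^3+O(\e^2),
\]
with zero average and first harmonic exactly $2\e\cos\theta$. The divisors are $\varkappa^3(m-m^3)$ with $|m|\geq2$. Hence the coefficients are trigonometric polynomials in $\theta$ and Laurent polynomials in $\varkappa$.

Let $\fs\in\R\setminus\{0,\pm1\}$. A \emph{Floquet solution} is a solution modulo $\e^{2d+1}$ of the linearized equation which has the form $e^{\ii\varsigma t+\ii\fs\theta}G(\theta)$. Here $\varsigma$ and $G=1+O(\e)$ are series in $\e$, and the coefficients of $G$ are trigonometric polynomials.

\begin{lem}\label{Floquet}
There are series $\tm=\varkappa^3+O(\e^2)$ and $\bar q=1+O(\e^2)$ in $\e^2$, with coefficients Laurent polynomials in $\varkappa$, and there are Laurent polynomials $\hat q_m(\varkappa)$, $0<|m|\le d$, with the following properties.
\begin{itemize}
\item[(1)] Every Floquet solution satisfies $\varsigma/\tm=\fs^3-\bar q\,\fs+\e^{2d}\sR(\varkappa,\fs)+O(\e^{2d+1})$, where
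\begin{equation}\label{Rs}
\sR(\varkappa,\fs):=\sum_{2\le|m|\le d}\frac{(m^2-1)\,\hat q_m\hat q_{-m}}{3m\,(3\fs^2+3m\fs+m^2-1)} .
\end{equation}
\item[(2)] For real $\varkappa$, $\hat q_{-m}$ is the complex conjugate of $\hat q_m$. Moreover $\hat q_d\not\equiv0$.
\item[(3)] If $\bar q-1=O(\e^{d+1})$, then $\hat q_{\pm2}\equiv0$.
\end{itemize}
\end{lem}

\begin{proof}
\emph{Change of variables.} We use Lemma \ref{change} with the $\ta,\psi$ of Definition \ref{lin}. Up to a term $\tilde\chi(\tilde u)\tilde p$, which does not affect the equation,
\[
\tilde h=\frac{\tilde p^2}{2}+\sum_{k\neq1,3}f_k\,\tilde u^{\tn-k}\tilde p^k+\text{higher order terms},
\]
and not all the $f_k$ vanish. The lemma rests only on the chain rule, so it applies to formal solutions and to their first variations.

On the travelling wave, $y=Lx+Vt+Y(\theta)$, with $L-1,V,Y=O(\e)$. Hence $\tilde u=2\e\cos\vartheta+O(\e^2)$ is a function of
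\[
\vartheta:=\theta+\varkappa Y(\theta)/L=\tilde\varkappa y+\tilde\omega t,\qquad\tilde\varkappa:=\varkappa/L,\quad\tilde\omega:=\omega-\varkappa V/L .
\]
The variation of \eqref{dy} along a Floquet solution $g$ is a closed form, made of the exponentials $e^{\ii\varsigma t+\ii(\fs+m)\theta}$. At $\e=0$ their frequency vectors in $(t,x)$ are $(\varkappa^3(\fs^3+m),\varkappa(\fs+m))$, which do not vanish because $\fs^3\neq\fs$. So this form has a primitive $\dot y$ of the same kind. The variation of $\tilde u$ is then
\[
\tw^{-2}g-\tilde u_y\dot y=e^{\ii\varsigma t+\ii\fs\vartheta}\,\tilde G(\vartheta),\qquad\tilde G=1+O(\e),
\]
with the \emph{same} $\fs$ and $\varsigma$.

\smallskip\noindent\emph{Reduction of the leading coefficient.} In the variables $(t,\vartheta)$, the linearized equation for $\tilde h$ is
\[
\tilde g_t+\pa_\vartheta\big(\tilde\varkappa^3\pa_\vartheta\tilde a_1\pa_\vartheta+\tilde\varkappa\tilde a_0+\tilde\omega\big)\tilde g=0,\qquad \tilde a_1-1,\ \tilde a_0=O(\e^d).
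\]
Choose a constant $\tm$ and a diffeomorphism $\vartheta\mapsto\varpi=\vartheta+O(\e^d)$ of the circle with $\tilde\varkappa^3\tilde a_1\varpi_\vartheta^3=\tm$. As in \eqref{space}, the equation becomes
\begin{equation}\label{Hill}
g_t+\tm\,\pa_\varpi(\pa_\varpi^2+q)g=0,\qquad \tm\,q=(\tilde\varkappa\tilde a_0+\tilde\omega)\varpi_\vartheta+\tilde\varkappa^3(\tilde a_1\varpi_{\vartheta\vartheta})_\vartheta .
\end{equation}
Let $\bar q$ be the average of $q$. The symmetry $(\e,\theta)\mapsto(-\e,\theta+\pi)$ shows that $\tm$ and $\bar q$ are even in $\e$. For $m\neq0$, the Fourier coefficients of $q$ are
\[
q_m=\varkappa^{-2}(\tilde a_0)_m+\tfrac13(m^2-1)(\tilde a_1)_m+O(\e^{d+1})=:\e^d\hat q_m+O(\e^{d+1}),
\]
and $\hat q_m=0$ for $|m|>d$.

\smallskip\noindent\emph{Proof of (2).} The first assertion holds because $q$ is real. To compute $\hat q_d$, replace $\tilde u$ by $\e e^{\ii\vartheta}$ and $\tilde p$ by $\ii\varkappa\e e^{\ii\vartheta}$. The monomial $\tilde u^{\tn-k}\tilde p^k$ contributes $k(k-1)(\ii\varkappa)^{k-2}\e^d$ to $(\tilde a_1)_d$. It contributes $(\tn-k)(\tn-1)(k-1)(\ii\varkappa)^k\e^d$ to $(\tilde a_0)_d$. Since $d^2-1=(\tn-1)(\tn-3)$, we obtain
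\[
\hat q_d=-\frac{\tn(\tn-1)}{3\varkappa^2}\sum_{k\neq1,3}(k-1)(k-3)f_k\,(\ii\varkappa)^k\not\equiv0 .
\]

\smallskip\noindent\emph{Proof of (1).} Insert $e^{\ii\varsigma t}\sum G_me^{\ii(\fs+m)\varpi}$, normalized by $G_0=1$, in \eqref{Hill}. With $\pi(\fs):=\fs^3-\bar q\fs$ we find
\[
\big(\varsigma/\tm-\pi(\fs+m)\big)G_m=-(\fs+m)\sum_{m'\neq m}q_{m-m'}G_{m'} .
\]
At $\e=0$ we have $\pi(\fs)-\pi(\fs+m)=-m(3\fs^2+3m\fs+m^2-1)$. This is non-zero for $m\neq0$ and real $\fs\neq0,\pm1$. Thus $G_m=O(\e^d)$ for $m\neq0$, and the equation for $m=0$ gives
\[
\frac{\varsigma}{\tm}=\pi(\fs)-\e^{2d}\sum_{m\neq0}\frac{\fs(\fs+m)\,\hat q_m\hat q_{-m}}{m(3\fs^2+3m\fs+m^2-1)}+O(\e^{2d+1}).
\]
Since $\sum\hat q_m\hat q_{-m}/m=0$, this is (1).

\smallskip\noindent\emph{Proof of (3).} The function $\tilde u_\vartheta$ gives a stationary solution $g=\sin\varpi+O(\e)$ of \eqref{Hill}. The first harmonic of the equation reads $(\bar q-1)g_1+\sum_{m\neq0}q_mg_{1-m}=0$. Under the assumption of (3), its term of order $\e^d$ gives $\hat q_2=0$.
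\end{proof}

\subsection{Transversality for resonant coefficients}

Let $2r$ be the minimum of $2d$ and of the order in $\e$ of $\bar q-1$. It depends only on $f$. Let $\lambda(\varkappa)$ and $\gamma(\varkappa)$ be the coefficients of $\e^{2r}$ in $\bar q-1$ and in $\mathsf V:=\varkappa^2(\omega/\tm-\bar q)$, respectively. There are two cases.
\begin{itemize}
\item If $r<d$, then $\lambda\not\equiv0$. In this case $\sR$ plays no role at order $\e^{2r}$, and we put $\sR_r:=0$.
\item If $r=d$, we put $\sR_r:=\sR$. By Lemma \ref{Floquet}(3), only the terms with $|m|\geq3$ appear in \eqref{Rs}. Their poles in $\fs$ are \emph{not real}: they have real part $-m/2$ and modulus $((m^2-1)/3)^{1/2}>1$. By Lemma \ref{Floquet}(2), the term $m=d$ is present.
\end{itemize}
In both cases $\sR_r(\varkappa,\fs)$ is bounded for real $\fs$, and $\sR_r(\varkappa,0)=0$.

\begin{lem}\label{axis}
For $K\geq2d+2$, the family of Proposition \ref{PropB} satisfies $(\mathtt A3)$ with $\Delta$ as in \eqref{Delta} and
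\[
\mathbb A_{ii}=\kappa_i^3\lambda(\kappa_i),\quad \mathbb A_{ii'}=\kappa_i^3\sR_r(\kappa_i,\kappa_{i'}/\kappa_i)\ \ (i'\neq i),\quad \mathbf c_i=\gamma(\kappa_i),\quad(\mathbf r_j)_i=\kappa_i^3\sR_r(\kappa_i,j/\kappa_i).
\]
\end{lem}

\begin{proof}
The quotient $\phi/m_3$ is a power series in $\e^2\xi$, and $\pa^r_{\xi_i}$ annihilates its terms of degree less than $r$. So we only need the coefficient of $(\e^2\xi_i)^r$. The remainder is then bounded by means of \eqref{mu}.

To find this coefficient, set $z_{i'}=0$ for $i'\neq i$ and $\xi_i=1$ in the Taylor polynomials. Then $u$ is the travelling wave with $\varkappa=\kappa_i$. Moreover $\alpha=\zeta=0$, since these functions contain only modes $l\neq0$ with $\kappa\cdot l=0$. By \eqref{conj}, for $j\notin S$, $j\neq0$, the function $e^{\ii\mu_jt}\,\cU e^{\ii jx}$ is a Floquet solution with $\fs=j/\varkappa$ and $\varsigma=\mu_j-\fs\,\omega_i$. Differentiating $\cF=O(\e^K)$ with respect to $z_{i'}$ shows that $e^{\ii\omega_{i'}t}\pa_{z_{i'}}u$ is also a Floquet solution, with $\kappa_{i'},\omega_{i'}$ in place of $j,\mu_j$.

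Comparing Lemma \ref{Floquet}(1) with \eqref{mu} as $j\to\infty$, we get $\tm=\varkappa^3m_3$ modulo $\e^{2d+1}$. Consequently, modulo $\e^{2r+1}$,
\[
\frac{\mu_j}{m_3}=j^3+j\,\mathsf V+\e^{2r}\varkappa^3\sR_r(\varkappa,j/\varkappa),\qquad \frac{\omega_i}{m_3}=\varkappa^3+\varkappa\,\mathsf V+\e^{2r}\varkappa^3\lambda(\varkappa).
\]
The first formula also gives $\omega_{i'}/m_3$ for $j=\kappa_{i'}$, and it is trivially true for $j=0$. The lemma follows.
\end{proof}

\begin{lem}\label{generic}
For almost every $S$, the vector $\Delta$ of Lemma \ref{axis} is transversal.
\end{lem}

\begin{proof}
If $r<d$, we apply Lemma \ref{diag} with $\tg(j)=-\gamma(j)/(j^2\lambda(j))$. So let $r=d$. We check the conditions of Lemma \ref{criterion}, using the following observation.

$(*)$ Suppose that, in some limit, the entries $(i,i+1)$ of a $\nu\times\nu$ matrix tend to infinity while the others stay bounded. Replace its last row by a bounded row whose first entry stays away from zero. Then the resulting matrix is eventually invertible. To see this, divide the $i$-th row by its entry $(i,i+1)$, for $i<\nu$, and pass to the limit.

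\smallskip\noindent\emph{Step 1: $\ker\mathbb B\cap\ob^\perp=\{0\}$ for almost every $S$.} Replace the last row of $\mathbb B$ by $\ob$. The determinant is a rational function of $\kappa$, and it is enough to show that it is not identically zero. Let $\fs_*$ be a root of $3\fs^2+3d\fs+d^2-1$. Choose $t\in\mathbb C\setminus\{0\}$ such that $\hat q_d\hat q_{-d}$ does not vanish at any $t\fs_*^i$, $1\le i\le\nu$. Put $\kappa_i=t\fs^i$ and let $\fs\to\fs_*$. All the poles of $\sR$ have modulus in $(1,|\fs_*|]$, so $\fs_*^m$ is a pole only for $m=1$. Thus $(*)$ applies.

\smallskip\noindent\emph{Step 2: the limit of large sites.} Let $\varkappa^{d_*}(\lambda_*,\sR_*(\fs))\neq0$ be the term of highest degree in $\varkappa$ of the pair $(\lambda,\sR)$. Then $\varkappa^{-d_*}(\lambda,\sR)\to(\lambda_*,\sR_*)$ as $\varkappa\to+\infty$, uniformly for real $\fs$. For $\hat\kappa\in(0,1]^\nu$, let $\mathbb A_*(\hat\kappa)$ have diagonal entries $\lambda_*$ and off-diagonal entries $\sR_*(\hat\kappa_{i'}/\hat\kappa_i)$. We claim that
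\begin{equation}\label{limit}
\ker\mathbb A_*(\hat\kappa)\cap\hat\kappa^\perp=\{0\}
\end{equation}
for $\hat\kappa$ outside a proper algebraic set. If $\sR_*\equiv0$, this is clear, because then $\lambda_*\neq0$. Otherwise $\sR_*$ has poles, all of modulus greater than $1$. Let $\fs_*$ be one of maximal modulus, put $\hat\kappa_i=\fs^i$, and let $\fs\to\fs_*$. Then $(*)$ applies with last row $\hat\kappa$, which proves the claim.

\smallskip\noindent\emph{Step 3: conclusion.} Let $\mathcal K\subset(0,1]^\nu$ be a finite union of boxes, of measure as close to $1$ as we wish, on which \eqref{limit} holds. Let $\kappa=M\hat\kappa$, with $\hat\kappa\in\mathcal K$ and $M$ large. Let $\mathbb A'$ be obtained from $\mathbb A$ by dividing its $i$-th row by $\kappa_i^{3+d_*}$. By compactness,
\begin{equation}\label{unif}
|l|\le C_{\mathcal K}\big(|\mathbb A'l|+|\hat\kappa\cdot l|\big)\qquad\forall l\in\R^\nu,
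\end{equation}
uniformly for large $M$. In particular $\ker\mathbb B\cap\kappa^\perp=\{0\}$. Together with Step 1, this gives (b) of Lemma \ref{criterion}.

Now suppose that a triple in $\cI$ has $E=0$ and $\Delta=0$. By Step 1 it is not of the form $(l,0,0)$, so $\tp=0$. Since $\sR$ has no real poles, $\kappa_i^{-3-d_*}(\mathbf r_j)_i$ is bounded uniformly in $j$ and $M$. Hence $|\mathbb A'l|\le C$. Moreover, by \eqref{cubes},
\[
|\hat\kappa\cdot l|^3=M^{-3}|j-k|^3\le4M^{-3}|\ob\cdot l|\le4|l| .
\]
So \eqref{unif} gives $|l|\le L$, with $L$ depending on $\mathcal K$ but not on $M$. By Lemma \ref{density}, such a triple exists for only $o(M^\nu)$ vectors $\kappa\in M\mathcal K$. For the others (a) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(i)]
The integers $r$ and $d$ depend only on $f$. Choose $K\geq\max\{K(\nu,r,s_0),2d+2\}$. By Lemmata \ref{density} and \ref{generic}, almost every $S$ is $(K+2)$-non-resonant and has a transversal $\Delta$. Proposition \ref{PropB} and Lemma \ref{axis} provide the approximate solutions, and Theorem \ref{NM} applies.
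\end{proof}

\begin{remark}\label{counter}
For $f=u^5$, the sites $\kappa=(1,5,7,8)$ do not form a KAM set. Suppose that \eqref{sol} holds along a sequence on which all the $\xi_i$ are comparable to $\e^2\to0$. The Fourier coefficients of $U$ satisfy $(\omega\cdot l-j^3)U_{lj}=5j\,(U^4)_{lj}$. The modes $(\tl(\kappa_i),\kappa_i)$ give $\omega-\ob=O(\e^3)$. For $l=(-1,-1,1,1)$ we have $\kappa\cdot l=9$ and $\ob\cdot l=9^3$. On the mode $(l,9)$ the left hand side is therefore $o(\e^4)$. The right hand side is $45\cdot24\sqrt{\xi_1\xi_2\xi_3\xi_4}+o(\e^4)$, a contradiction.
\end{remark}

\section{The Nash-Moser nonlinear iteration}\label{sec:NM}

We now prove Theorem \ref{NM}. Put $\tau:=r(\nu+4)$ and $s_1:=s_0+6\tb$, where $\tb$ is a large integer. The letter $\sigma$ denotes constants which depend on $\nu,r,s_0$ but \emph{not on} $\tb$. The constants $C$ may depend on $\tb,f,S,\Xi$, but not on $\e$ or on the step. We fix $\tb$ large compared with $\tau$ and with the finitely many $\sigma$ which appear. Then we fix $K:=\tb+1$, and finally we take $\e$ small.

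Given $N\geq\e^{-1}$, let $\Pi_N$ be the truncation of functions to $\langle l,j\rangle\le N$, and of operators to $\langle l,j^*-k^*\rangle\le N$. It commutes with $\cN$ and with $[\cN,\cdot\,]$, respectively. For $m=0,1,2$ we write $Y=O_m$ if
\[
\|Y\|_{s_0}\le CN^{\sigma-m\tb},\qquad\|Y\|_{s_1-\sigma}\le CN^{\sigma+4\tb},
\]
with the decay norm in the case of operators. Splitting $Y$ into low and high frequencies shows that the first bound also holds in the norm $s_0+\sigma'$, with a larger $\sigma$. Hence derivatives of fixed order and factors $\e^{-1}$ preserve these classes. By the tame estimates,
\begin{equation}\label{rules}
O_m\cdot O_{m'}=O_{\min\{m+m',2\}},\qquad (I-\Pi_N)O_0=O_2 .
\end{equation}
If $\|W\|_{s_1}\le CN^{\sigma+4\tb}$, then the quantities $Y$ of Lemma \ref{tame} are $O_0$, and the operators $\mathcal Y$ preserve each class.

\begin{prop}\label{step}
Let $W$ be a state such that, on a relatively open subset of $\Xi$,
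\begin{gather}
\|W-W_0\|_{s_0+\sigma_0}\le\e^2,\quad\|W\|_{s_1}\le N^{4\tb},\quad\|\cE(W)\|_{s_0}\le N^{-\tb},\quad\sup_\xi|B^2|\le N^{-3\tau-1},\label{hyp}\\
|\phi_{ljk}|\geq N^{-\tau}\langle j^3-k^3\rangle\qquad\forall(l,j,k)\in\cI,\ |l|\le N.\label{Melnikov}
\end{gather}
Then there are $\hat u,\hat\omega,\hat\alpha,\hat\zeta=O_1$ and a Hamiltonian $\Psi$ with $\Psi,[\pa_x^3,\Psi]=O_1$, all fixed by $\Pi_N$, such that the state
\[
W_+:=(u+\hat u,\ \omega+\hat\omega,\ \alpha+\hat\alpha,\ \zeta+\hat\zeta,\ \Phi e^\Psi)
\]
satisfies $\cE(W_+)=O_2$ and $\sup_\xi|B_+^2|\le CN^{\sigma-\tb}$.
\end{prop}

\begin{proof}
\emph{The homological equations.} The operators $\cN$ and $[\cN,\cdot\,]$ are block diagonal. Each block has the form $\ii\phi+\mathsf B$, where $\mathsf B$ is zero, left multiplication by $B$, right multiplication by $-B$, or $[B,\cdot\,]$. In every case $|\mathsf B^3|\le C|B^2|\le\frac12N^{-3\tau}$. Hence, by \eqref{Melnikov},
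\[
(\ii\phi+\mathsf B)^{-1}=(-\phi^2-\ii\phi\,\mathsf B+\mathsf B^2)(-\ii\phi^3+\mathsf B^3)^{-1}
\]
has norm at most $CN^{2\tau}|\phi|^{-1}$. The $\xi$-derivatives of $\phi$ are bounded by $CN^{\tau+1}|\phi|$. So the inverse and its derivatives up to order $r$ are bounded by $CN^\sigma\langle j^3-k^3\rangle^{-1}$.

Therefore $\cN^{-1}(\Pi_N-P)$ preserves the classes $O_m$, and so does $\Dw^{-1}\Pi_N$ on functions of $\ph$ with zero average. Moreover, if $\cR'=O_1$ and $[\cR']=0$, the solution of $[\cN,\Psi]=-\Pi_N\cR'$ with $[\Psi]=0$ satisfies $\Psi,[\pa_x^3,\Psi]=O_1$. It is Hamiltonian if $\cR'$ is, by uniqueness.

\smallskip\noindent\emph{The tangent vectors.} Since $\cE(W)=O_1$, formula \eqref{conj} gives
\begin{equation}\label{approxconj}
(\varrho\,\cU)^{-1}\cL\,\cU g=\cN g+O_{m+1}\qquad\text{if }g=O_m,\quad m=0,1 .
\end{equation}
We have $V_i=O_0$ and $\cL\,\cU V_i=\pa_{\ph_i}\cF=O_1$, so $\cN V_i=O_1$. By \eqref{rules} it follows that
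\begin{equation}\label{Vsmall}
(I-P)V_i=O_1,\qquad BPV_i=O_1 .
\end{equation}
Lemma \ref{nilp} then gives $|B^2|\le CN^{\sigma-\tb}$. The same bound will hold for $B_+^2$, because $B_+-B=O_1$ by Lemma \ref{tame}.

\smallskip\noindent\emph{Correction of $u$ and $\omega$.} By \eqref{PV} there is a unique $\hat\omega=O_1$ such that the function
\[
G:=(\varrho\,\cU)^{-1}\cF(u,\omega+\hat\omega)=(\varrho\,\cU)^{-1}\cF(u,\omega)+\sum\hat\omega_iV_i'=O_1
\]
has $PG$ in the span of the functions $\cos(\kappa_ix)$. By \eqref{Noether} and \eqref{sympl}, $\Ob(G,V_k)=0$. Hence
\[
\Omega(PG,PV_k)=-\Ob(G,(I-P)V_k)=O_2,
\]
and \eqref{PV} gives $PG=O_2$. Put $g:=-\cN^{-1}(\Pi_N-P)G=O_1$ and $\hat u:=\Pi_N\cU g=\cU g+O_2$. By Taylor's formula and \eqref{approxconj},
\[
\cF(u+\hat u,\omega+\hat\omega)=\varrho\,\cU(G+\cN g)+O_2=\varrho\,\cU\big(PG+(I-\Pi_N)G\big)+O_2=O_2 .
\]

\smallskip\noindent\emph{Correction of $\alpha$ and $\zeta$.} Let primes refer to the state in which only $u$ and $\omega$ have been corrected. By Lemma \ref{tame}, $e_3',e_1'=O_1$. Put
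\[
\hat\alpha:=(m_3')^{-1}\Dw^{-1}\Pi_Ne_3',\qquad\hat\zeta:=m_1'\hat\alpha-\Dw^{-1}\Pi_Ne_1' .
\]
By \eqref{e3e1} the new errors are $e_m'-\mathcal D_{\omega+\hat\omega}\Dw^{-1}\Pi_Ne_m'=O_2$, for $m=1,3$. This correction does not change $\cF$.

\smallskip\noindent\emph{Correction of $\Phi$.} Let double primes refer to the state in which $u,\omega,\alpha,\zeta$ have been corrected. By Lemma \ref{tame}, $\cR''=O_1$ and
\[
\cN''-\cN=\mathcal D_{\hat\omega}+(m_3''-m_3)\pa_x^3+(m_1''-m_1)\pa_x+[T''-T],
\]
where all the coefficients are $O_1$. Let $\Psi$ solve $[\cN,\Psi]=-\Pi_N\cR''$. Since $[\pa_x^3,\Psi]=O_1$, we have $[\cN'',\Psi]=-\cR''+O_2$. Therefore
\[
e^{-\Psi}(\cN''+\cR'')e^\Psi=\cN''+\int_0^1e^{-t\Psi}[\cN'',\Psi]e^{t\Psi}dt+e^{-\Psi}\cR''e^\Psi=\cN''+O_2 .
\]
So the new $\cR$ is $O_2$. The errors $\cF,e_3,e_1$ do not depend on $\Phi$.
\end{proof}

Let $N_n:=\e^{-(3/2)^n}$ and $\mathcal G_0=\mathcal O_0:=\Xi$. We construct states $W_n$ \emph{on the whole of} $\Xi$. They satisfy the first two bounds of \eqref{hyp} on $\Xi$, and the last two on a neighbourhood $\mathcal O_n$ of a closed set $\mathcal G_n$, always with $N=N_n$. For $n=0$ this follows from $(\mathtt A1)$ and $(\mathtt A2)$. Given $W_n$, define
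\begin{equation}\label{Gn}
\mathcal G_{n+1}:=\big\{\xi\in\mathcal G_n:\ |\phi_{ljk}(W_n)|\geq2N_n^{-\tau}\langle j^3-k^3\rangle\quad\forall(l,j,k)\in\cI,\ |l|\le N_n\big\}.
\end{equation}
Let $\mathcal O_{n+1}$ be the neighbourhood of $\mathcal G_{n+1}$ in $\Xi$ of radius $N_n^{-\tau-2}$. The neighbourhood of twice this radius lies in $\mathcal O_n$. Condition \eqref{Melnikov} holds on it, because $|\nabla_\xi\phi|\le CN_n\langle j^3-k^3\rangle$.

We apply Proposition \ref{step} on this larger neighbourhood. We then multiply $\hat u,\hat\omega,\hat\alpha,\hat\zeta,\Psi$ by a cut-off function of $\xi$ which is supported there, equals $1$ on $\mathcal O_{n+1}$, and has $C^r$ norm at most $CN_n^\sigma$. This defines $W_{n+1}$ on $\Xi$. The corrections are fixed by $\Pi_{N_n}$, so for large $\tb$ we have, on $\Xi$,
\begin{equation}\label{incr}
\|W_{n+1}-W_n\|_{s_0+\sigma_0}\le CN_n^{\sigma-\tb},\qquad\|W_{n+1}\|_{s_1}\le CN_n^{\sigma+4\tb}\le N_{n+1}^{4\tb}.
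\end{equation}
On $\mathcal O_{n+1}$ we have
\[
\|\cE(W_{n+1})\|_{s_0}\le CN_n^{\sigma-2\tb}\le N_{n+1}^{-\tb},\qquad |B_{n+1}^2|\le CN_n^{\sigma-\tb}\le N_{n+1}^{-3\tau-1}.
\]
Summing \eqref{incr} gives
\begin{equation}\label{close}
\|W_n-W_0\|_{s_0+\sigma_0}\le\e^{2r+1}\qquad\forall n,
\end{equation}
and the induction is complete.

Thus $W_n$ converges to a state $W_\infty$, of class $C^r$ on $\Xi$, and $\cE(W_\infty)=0$ on $\mathcal G_\infty:=\bigcap_n\mathcal G_n$. On this set the limit frequency is diophantine. Indeed, given $l\neq0$, let $n$ be the first index with $|l|\le N_n$. Then \eqref{Gn} and \eqref{incr} give $|\omega_\infty\cdot l|\geq N_n^{-\tau}\geq\e^\tau|l|^{-3\tau/2}$.

\subsection{Measure estimates}

Suppose that a triple violates the inequality in \eqref{Gn} at some point of $\Xi$. By \eqref{phiLip}, with $W'=(0,\ob,0,0,\cQ)$, we get $|E|\le C\e(\langle l\rangle+|j^3-k^3|)$. Since $|j^3-k^3|\le|E|+C|l|$, this implies
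\[
|j^3-k^3|\le C\langle l\rangle,\qquad|E|\le C\e\langle l\rangle .
\]
For $j\neq k$ we have $j^2+k^2\le2|j^3-k^3|$, so there are at most $CN_n^{\nu+1}$ such triples. For each of them, \eqref{transv} gives an index $i$ with $|\Delta_i|\geq c\langle l\rangle$. By $(\mathtt A3)$, \eqref{phiLip} and \eqref{close},
\[
\Big|\pa_{\xi_i}^r\frac{\phi}{m_3}(W_n)\Big|\geq c\,\e^{2r}\langle l\rangle\qquad\text{on all of }\Xi .
\]
We use the standard sublevel estimate: if a real $C^r$ function $F$ satisfies $|F^{(r)}|\geq A$ on an interval, then $|\{|F|\le\delta\}|\le C_r(\delta/A)^{1/r}$. Together with Fubini's theorem, it shows that the triple excludes a set of measure at most $C\e^{-2}N_n^{-\tau/r}$. Since $\tau=r(\nu+4)$, we conclude that
\[
|\Xi\setminus\mathcal G_\infty|\le C\e^{-2}\sum_{n\geq0}N_n^{-3}\le C\e .
\]

It remains to obtain the normalization of Definition \ref{KAMset}. We have $u_\infty=\e v+O(\e^2)$. A translation of $\ph$ of size $O(\e)$ makes the Fourier coefficients of $u_\infty$ on the modes $(\tl(\kappa_i),\kappa_i)$ positive; call them $\e\sqrt{\xi_i'}$. The map $\xi\mapsto\xi'$ is $O(\e)$-close to the identity in $C^1(\Xi)$. So the amplitudes $\e^2\xi'$, for $\xi\in\mathcal G_\infty$, cover $\e^2\Xi$ up to a set of relative measure $O(\e)$.

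For $\e$ below a threshold depending on $\Xi$, the remainder in \eqref{sol} is at most $|\e^2\xi'|^{3/4}$. Also $|\omega_\infty-\ob|\le C|\e^2\xi'|$, with $C$ independent of $\Xi$. Let $\mathcal C$ be the union of these sets of amplitudes over all admissible boxes with rational vertices and all rational $\e$ below the corresponding threshold. Finitely many such boxes fill $(0,1]^\nu$ up to an arbitrarily small measure. Hence $\mathcal C$ has density $1$ at the origin.

\subsection{Linear stability}

Let $\xi\in\mathcal G_\infty$. At the state $W_\infty$, formula \eqref{conj} becomes $\cL\,\cU=\varrho\,\cU\cN$. Passing to the limit in \eqref{Vsmall}, we get $V_i=PV_i$ and $BV_i=0$. By Lemma \ref{nilp}, $B^2=0$ and the range of $B$ lies in the span of the $V_i$.

Put $t':=t+\alpha(\omega t)$. The computation which led to \eqref{conj} shows that
\[
\hat u(t)=\cA(\omega t)\,(\cS\Phi)(\omega t')\,g(t')
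\]
solves the linearized equation if and only if $dg/dt'+Dg=0$. The operators $\cA(\ph)$, $(\cS\Phi)(\ph)$ and their inverses are bounded on $H^3(\T)$, uniformly in $\ph$. If $g_S$ denotes the component of $g$ in $H_S$, then
\[
g(t')=(I-t'B)g_S(0)+\sum_{j\notin S,\ j\neq0}e^{\ii\mu_jt'}g_j(0)e^{\ii jx},\qquad\mu_j\in\R .
\]
The only unbounded term is $-t'Bg_S(0)=t'\sum c_iV_i$ for some $c\in\R^\nu$. Since $\cU V_i=\pa_{\ph_i}u_\infty$ and $t'-t$ is bounded, the difference $\hat u(t)-t\,c\cdot\pa_\ph u_\infty(\omega t)$ is bounded in $H^3(\T)$ for all times. This completes the proof of Theorem \ref{NM}, and with it the proofs of Theorems \ref{T1} and \ref{T2}.\qed

\end{document}
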